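\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\newenvironment{enuma}{\begin{enumerate}[\rm(a) ]}{\end{enumerate}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\title[Connectivity of classifying spaces]{Logarithmic bounds for the
connectivity of classifying spaces of groups and fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an element of order $p$ in a group acts nontrivially in a
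complex representation of degree $d$. We prove that the group has nonzero
$p$-adic cohomology in some positive degree at most $2(p-1)\log_p(2d)$.
The classical bound, from Chern classes, is $2d$. We prove analogous bounds
for the classifying space of any saturated fusion system, for the skeleton
on which nonconjugate elements can be told apart, and for Chow groups. The
constant $2p-2$ cannot be lowered below $2p-3$, and for Chow groups our
bound in terms of permutation degree is attained.
\end{abstract}

\maketitle

An old problem in group cohomology asks how long the cohomology of a finite
group can vanish. Quillen raised it for the groups $GL_k(\F_q)$ in their
defining characteristic \cite{Q}. Milgram found that $M_{23}$ has no
integral homology in degrees $1$ to $4$, contrary to a conjecture of Loday
\cite{Mg}; see also the survey \cite{Adem}.

At a prime $p$, this is a question about the connectivity of $BG\pcom$, and
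hence about the fusion system of $G$. By Chermak's theorem \cite{Ch,O,GL},
each saturated fusion system $\calf$ has a unique centric linking system
$\call$, and so has a classifying space $B\calf=|\call|\pcom$. Thus the
question also makes sense for exotic fusion systems. The cohomology of
$B\calf$ is the ring of stable elements \cite{BLO2}, but this description
does not say where the first stable element is to be found.

The standard way to find one goes back to Swan, Venkov, and Evens
\cite{Sw,Ve,Ev}. If an element $x$ of order $p$ acts nontrivially in a
representation of degree $d$, then some Chern class of the representation
has nonzero restriction to $\gen{x}$. This gives a class in degree at most
$2d$. Much lower classes have been found in special families, notably for
groups of Lie type when $p$ is large compared with the rank \cite{BNP}, and
for general linear groups at all primes \cite{LS}. Our main theorem is that
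the Chern class bound can always be replaced by a logarithmic one. Here and
below, $\Z_p$ is the ring of $p$-adic integers, and $v_p$ is the $p$-adic
valuation.

\begin{Th} \label{ThA}
Let $\Gamma$ be a discrete group, and let $x\in\Gamma$ have prime order $p$.
\begin{enuma}
\item If $x$ acts nontrivially in a complex representation of $\Gamma$ of
degree $d$, then
\[ H^{2j}(\Gamma;\Z_p)\ne0 \quad\text{for some}\quad
   1\le j\le(p-1)\log_p(2d). \]
\item If $\Gamma$ acts on a finite set and $x$ moves exactly $k>0$ points,
then
\[ H^{2(p-1)j}(\Gamma;\Z_p)\ne0 \quad\text{for some}\quad
   1\le j\le v_p(k). \]
\end{enuma}
\end{Th}

This is close to best possible. For $q=p^n$, the affine group
$\F_q\rtimes\F_q^\times$ acts faithfully on $q$ points, and its $p$-adic
cohomology vanishes in degrees $1$ to $(2p-3)n$ (Proposition \ref{affine}).

An exotic fusion system has no ambient finite group whose representations
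could be used. However, the regular representation of its underlying
$p$-group defines a class in the $K$-theory of its classifying space, and
that is enough. We write $\exp(A)$ for the exponent of a finite group $A$.

\begin{Th} \label{ThB}
Let $\calf$ be a saturated fusion system over a group $S$ of order $p^n>1$.
Then for each $t\ge1$,
\[ |S|\cdot\prod_{j=1}^t\exp\bigl(H^{2(p-1)j}(B\calf;\Z_p)\bigr)
   \ \ge\ p^{t+1}. \]
In particular, $H^{2(p-1)j}(B\calf;\Z_p)\ne0$ for some $1\le j\le n$, and
$\pi_i(B\calf)$ is nontrivial for some $1\le i<2(p-1)n$.
\end{Th}

For comparison, the first Chern class of the regular representation which
is nonzero on a subgroup of order $p$ has degree $2(p-1)p^{n-1}$.

The same method says how much of a classifying space is needed to see
fusion. Let $C$ be a cyclic $p$-group with a fixed generator. Each $x\in S$
of order dividing $|C|$ determines a map $\alpha_x\colon BC\to B\calf$, and
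$\alpha_x\simeq\alpha_y$ exactly when $x$ and $y$ are $\calf$-conjugate
\cite[\S\,4]{BLO2}. The next theorem is an effective form of this result.

\begin{Th} \label{ThC}
Let $\calf$ be a saturated fusion system over a group $S$ of order $p^n$,
and let $C$ be cyclic of order $p^e>1$. Two elements $x,y\in S$ of order
dividing $p^e$ are $\calf$-conjugate if and only if the restrictions of
$\alpha_x$ and $\alpha_y$ to the skeleton of $BC$ of dimension
$2p^{e-1}(p-1)n$ are homotopic.
\end{Th}

A relative version (Corollary \ref{c:mislin}) gives a logarithmic bound in
that part of the theorems of Jackowski \cite{Ja} and Mislin \cite{Mi} which
concerns elements of order $p$. The general degree bounds for generators and
relations in group cohomology are quadratic in the degree of a faithful
representation; see \cite{Sy} and the closing remarks in \cite{BGH}.

Finally, for Totaro's Chow groups of classifying spaces \cite{To}, taken
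over $\C$, the method gives an exact answer.

\begin{Th} \label{ThD}
Let $G$ be a finite group which acts on a finite set, and assume that some
element of order $p$ moves exactly $k>0$ points. Then
$CH^j(BG)\otimes\Z_{(p)}\ne0$ for some $1\le j\le(p-1)v_p(k)$. This bound
is attained for each $p$ and each value of $v_p(k)$.
\end{Th}

Theorems \ref{ThA}--\ref{ThC} are proven in Section 3, and Theorem
\ref{ThD} in Section 4. The point of the proofs is to stop looking for a
cohomology class with nonzero restriction to $\gen{x}$. Instead, we show
that if the cohomology of a group vanishes in a range of degrees, then
$\chi(x)$ and $\chi(1)$ must be $p$-adically close for each character
$\chi$. The tools for this are classical. The skeletal filtration of a
representation ring, and its calculation for cyclic groups, are due to
Atiyah \cite{At}. The use of skeleta of lens spaces to obtain divisibility
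conditions is familiar from the work of Adams on vector fields \cite{Ad1}
and of Conner and Floyd on periodic maps \cite{CF}.

These results fall short of a full effective version of the Martino--Priddy
conjecture, in which all of $\calf$ would be recovered from a Postnikov
section of $B\calf$ of logarithmic height. Complex $K$-theory detects only
cyclic subgroups, and Theorem \ref{ThC} is limited accordingly. We also do
not determine where between $2p-3$ and $2p-2$ the best constant for
cohomology lies, nor whether $n$ can be replaced by a polynomial in the rank
of $S$ in the last statement of Theorem \ref{ThB}.


\section{Notation and background}

We refer to \cite{AKO} or \cite{BLO2} for the definitions of saturated
fusion systems and centric linking systems. When $\calf$ is a saturated
fusion system over $S$, there is a natural map $\iota\colon BS\to B\calf$.
When $\calf=\calf_S(G)$ for a finite group $G$ with Sylow $p$-subgroup $S$,
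this map can be identified with $BS\to BG\pcom$.

If $h^*$ is a cohomology theory, then $u\in h^*(BS)$ is
\emph{$\calf$-stable} if $(B\varphi)^*(u)=u|_{BP}$ for each $P\le S$ and
each $\varphi\in\Hom_\calf(P,S)$. The only property of $B\calf$ needed for
our bounds is the following form of the stable elements theorem.

\begin{Prop}[{\cite[\S\,5]{BLO2} and \cite{Ra}}] \label{stable}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$, and
let $h^*$ be the cohomology theory represented by a $p$-complete spectrum.
Then $\iota^*\colon h^*(B\calf)\to h^*(BS)$ is injective, and its image is
the group of $\calf$-stable elements.
\end{Prop}

In particular, $H^i(B\calf;\Z_p)$ is a finite $p$-group for each $i>0$.

Set $B=BU\pcom$. For each connected CW complex $X$, we write
\[ \Kt(X)=[X,B] \]
for the reduced $p$-adic $K$-theory of $X$. A complex representation of a
discrete group $\Gamma$ defines a map from $B\Gamma$ to $BU$, and hence an
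element of $\Kt(B\Gamma)$. This construction is additive, natural in
$\Gamma$, and sends trivial representations to zero. For a virtual
character $\chi$ of a finite group, we let $[\chi]$ denote the resulting
class.

\begin{Prop}[{\cite[Lecture 4]{Ad2}}] \label{adams}
There is an equivalence of infinite loop spaces
$B\simeq\prod_{a\in\Z/(p-1)}B_a$, where
\[ \pi_i(B_a)\cong\begin{cases}
\Z_p & \text{if $i=2j>0$ and $j\equiv a\pmod{p-1}$,}\\
0 & \text{otherwise.}\end{cases} \]
\end{Prop}

For $\xi\in\Kt(X)$, we let $\xi_a\in[X,B_a]$ denote its components.

Let $R(\calf)\subseteq R(S)$ be the group of those virtual characters of $S$
which are constant on $\calf$-conjugacy classes. For each
$\chi\in R(\calf)$, the class $[\chi]$ is $\calf$-stable. So by Proposition
\ref{stable},
\begin{equation} \label{e:extend}
\chi\in R(\calf)\quad\implies\quad
[\chi]=\iota^*(\xi)\ \text{ for some $\xi\in\Kt(B\calf)$.}
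\end{equation}
We next check that these characters separate conjugacy classes, with control
on the valuations. Recall that $v_p$ has a unique extension to each
cyclotomic field generated by a root of unity of $p$-power order.

\begin{Lem} \label{separate}
Let $\calf$ be a fusion system over a group $S$ of order $p^n$, and assume
that $x,y\in S$ are not $\calf$-conjugate. Then there is $\chi\in R(\calf)$
such that $v_p(\chi(x)-\chi(y))\le n$.
\end{Lem}

\begin{proof}
Set $A=\Z[\mu]$, where $\mu$ is a root of unity of order $p^n$. For each
$P\le S$, we regard $A\otimes R(P)$ as a group of class functions on $P$.
Let $\delta$ be the function on $S$ which takes the value $p^n$ on the
$\calf$-conjugacy class of $x$, and the value $0$ elsewhere. The inner
product of $\delta$ with an irreducible character is a sum of character
values, and so $\delta\in A\otimes R(S)$.

Now, $R(\calf)$ is the kernel of the homomorphism
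\[ R(S)\longrightarrow\bigoplus_{P\le S}\
\bigoplus_{\varphi\in\Hom_\calf(P,S)}R(P),\qquad
\chi\mapsto\bigl(\chi\circ\varphi-\chi|_P\bigr)_{P,\varphi}. \]
Since $A$ is free over $\Z$ and $\delta$ is constant on $\calf$-conjugacy
classes, it follows that $\delta\in A\otimes R(\calf)$. Write
$\delta=\sum_ia_i\chi_i$, where $a_i\in A$ and $\chi_i\in R(\calf)$. Then
\[ p^n=\delta(x)-\delta(y)=\sum_ia_i\bigl(\chi_i(x)-\chi_i(y)\bigr), \]
and hence $v_p(\chi_i(x)-\chi_i(y))\le n$ for some $i$.
\end{proof}


\section{Skeleta and congruences between character values}

Throughout this section, $C=\gen{g}$ is a cyclic group of order $p^e>1$, and
$I\subseteq R(C)$ is the ideal of virtual characters of degree zero. We give
$BC$ its usual cell structure, with one cell in each dimension, and let
$BC^{(k)}$ be its $k$-skeleton.

Let $\zeta$ be a root of unity of order $p^e$, and let $\nu$ be the
valuation on $\Z[\zeta]$ at the prime $(1-\zeta)$. Thus
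\[ \nu(1-\zeta)=1 \qquad\text{and}\qquad \nu=p^{e-1}(p-1)\cdot v_p. \]
Note that $\nu(\theta(g))\ge1$ for each $\theta\in I$.

The following lemma is a form of Atiyah's calculation for cyclic groups
\cite{At}. We include the short proof.

\begin{Lem} \label{lens}
Fix $\theta\in I$ and $m\ge0$. If $[\theta]$ restricts to zero on
$BC^{(2m)}$, then $\nu(\theta(g))>m$. The converse holds when $|C|=p$.
\end{Lem}

\begin{proof}
Let $\lambda$ be the linear character with $\lambda(g)=\zeta$, and set
$z=\lambda-1$. Then $I=zR(C)$, and $p^ez\in I^2$ since $(1+z)^{p^e}=1$. So
for each $j\ge1$, the group $I^j/I^{j+1}$ is generated by $z^j$ and has
order at most $p^e$. Thus $|I/I^{m+1}|\le p^{em}$.

The reduced $p$-adic cohomology of $BC^{(2m)}$ is cyclic of order $p^e$ in
degree $2j$ for $1\le j\le m$, where it is generated by $c_1(\lambda)^j$,
and it vanishes in all other degrees. Hence the Atiyah--Hirzebruch spectral
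sequence collapses, and $\Kt(BC^{(2m)})$ has order $p^{em}$. The class
$[z^j]=[z]^j$ has filtration at least $2j$, with leading term
$c_1(\lambda)^j$. So the classes $[z],\dots,[z^m]$ generate
$\Kt(BC^{(2m)})$, while $[z^j]$ restricts to zero for $j>m$. Upon comparing
orders, we obtain an isomorphism
\[ I/I^{m+1}\xrightarrow{\ \cong\ }\Kt(BC^{(2m)}). \]

Evaluation at $g$ sends $I^{m+1}$ onto the ideal $(1-\zeta)^{m+1}$, and this
proves the first statement. When $|C|=p$, the kernel of evaluation on $R(C)$
consists of the multiples of the regular character, and hence meets $I$
trivially. This proves the converse.
\end{proof}

We can now prove the key result. For a map $f\colon X\to Y$, let
$H^*(f;\Z_p)$ be the cohomology of its mapping cylinder relative to $X$.
Thus $H^{2j+1}(f;\Z_p)=0$ if $f^*$ is surjective in degree $2j$ and
injective in degree $2j+1$. When $Y$ is a point and $j\ge1$, we have
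$H^{2j+1}(f;\Z_p)\cong H^{2j}(X;\Z_p)$.

\begin{Prop} \label{key}
Let $f\colon X\to Y$ be a map of connected CW complexes, and let
$\alpha,\beta\colon BC\to X$ be maps such that $f\alpha\simeq f\beta$.
Assume that $\xi\in\Kt(X)$ and $\theta\in I$ satisfy
\[ \alpha^*(\xi)-\beta^*(\xi)=[\theta]
\qquad\text{and}\qquad \theta(g)\ne0, \]
and set $m=\nu(\theta(g))$.
\begin{enuma}
\item There is $1\le j\le m$ such that $H^{2j+1}(f;\Z_p)\ne0$.
\item Assume $|C|=p$. Fix $s\ge0$, and set
\[ J=\bigl\{j \,\big|\, 1\le j\le m+s(p-1),\ j\equiv m\ (\mathrm{mod}\ p-1)
\bigr\}. \]
If $p^{c_j}$ annihilates $H^{2j+1}(f;\Z_p)$ for each $j\in J$, where the
$c_j$ are nonnegative integers, then $\sum_{j\in J}c_j>s$.
\end{enuma}
\end{Prop}

\begin{proof}
We can assume that $f$ is the inclusion of a subcomplex. We begin with (b).

\smallskip

\noindent\textbf{(b) } Set $t=m+s(p-1)=\nu(p^s\theta(g))$, and let
$a\in\Z/(p-1)$ be the class of $t$. By Lemma \ref{lens}, the class
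$p^s[\theta]$ vanishes on $BC^{(2t-2)}$, but not on $BC^{(2t)}$. For each
$b\ne a$, we have $\pi_{2t-1}(B_b)=\pi_{2t}(B_b)=0$, and so restriction
\[ [BC^{(2t)},B_b]\longrightarrow[BC^{(2t-2)},B_b] \]
is injective. Thus the components $p^s[\theta]_b$ for $b\ne a$ all vanish on
$BC^{(2t)}$, and so $p^s[\theta]_a$ does not.

Let $P$ be the Postnikov section of $B_a$ obtained by killing its homotopy
groups in degrees above $2t$. Then $P=\Omega^\infty E$ for a spectrum $E$
with $\pi_{2j}(E)\cong\Z_p$ for $j\in J$, and with no other nonzero homotopy
groups. Let $\eta\in[X,P]=E^0(X)$ be the image of $\xi_a$. Since $BC^{(2t)}$
has dimension $2t$, the map $[BC^{(2t)},B_a]\to[BC^{(2t)},P]$ is a
bijection. Hence
\begin{equation} \label{e:differ}
\alpha^*(p^s\eta)\ne\beta^*(p^s\eta).
\end{equation}

Now consider the exact sequence
\[ E^0(Y)\xrightarrow{\ f^*\ }E^0(X)\longrightarrow E^1(Y,X). \]
The finite Postnikov tower of $E$ gives a filtration of $E^1(Y,X)$ with one
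quotient for each $j\in J$, that quotient being a subquotient of
$H^{2j+1}(Y,X;\pi_{2j}(E))\cong H^{2j+1}(f;\Z_p)$. So if $\sum c_j\le s$,
then $p^s$ annihilates $E^1(Y,X)$, and $p^s\eta$ lies in the image of $f^*$.
Since $f\alpha\simeq f\beta$, this contradicts \eqref{e:differ}.

\smallskip

\noindent\textbf{(a) } By Lemma \ref{lens}, the class $[\theta]$ is nonzero
on $BC^{(2m)}$. This time, let $P=\Omega^\infty E$ be obtained from $B$ by
killing its homotopy groups in degrees above $2m$, and let $\eta\in E^0(X)$
be the image of $\xi$. As before, $\alpha^*(\eta)\ne\beta^*(\eta)$. So $\eta$
is not in the image of $f^*$, and $E^1(Y,X)\ne0$. This group is filtered by
subquotients of the groups $H^{2j+1}(f;\Z_p)$ for $1\le j\le m$, and hence
one of them is nonzero.
\end{proof}


\section{Proofs of the main theorems}

We first prove a more precise version of Theorem \ref{ThA}. The valuation
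$\nu$ is that of Section 2, for $|C|=p$.

\begin{Thm} \label{char}
Let $\Gamma$ be a discrete group, and let $\chi$ be the character of a
finite dimensional complex representation of $\Gamma$. Let $x\in\Gamma$ be
an element of order $p$ which acts nontrivially, and set
$m=\nu(\chi(x)-\chi(1))$. Then $H^{2j}(\Gamma;\Z_p)\ne0$ for some $j$ such
that $1\le j\le m$ and $j\equiv m\pmod{p-1}$.
\end{Thm}

\begin{proof}
Set $C=\gen{x}$, $g=x$, and $\theta=\chi|_C-\chi(1)\in I$. The eigenvalues
of $x$ are roots of unity, not all equal to $1$, and so $\theta(g)\ne0$.
Apply Proposition \ref{key}(b) with $s=0$, where $X=B\Gamma$, $Y$ is a
point, $\alpha$ is induced by the inclusion of $C$, $\beta$ is constant, and
$\xi$ is the class of the representation.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThA}}]
\textbf{(a) } Let $\chi$ be the character of the representation, and set
$w=\chi(x)-d\in\Z[\zeta]$ and $m=\nu(w)$. Each of the $p-1$ Galois
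conjugates of $w$ has absolute value at most $2d$. Their product is a
nonzero integer, and it is divisible by $p^m$ since $1-\zeta$ has norm $p$.
Hence $p^m\le(2d)^{p-1}$, and the result follows from Theorem \ref{char}.

\smallskip

\noindent\textbf{(b) } If $\chi$ is the permutation character, then
$\chi(x)-\chi(1)=-k$. So Theorem \ref{char} applies with $m=(p-1)v_p(k)$.
\end{proof}

Here are two consequences. In the first, equality holds for $G=SL_2(5)$,
with $N=2$ and $d=2$.

\begin{Cor} \label{c:acyclic}
Let $G$ be a nontrivial finite group such that $H_i(G;\Z)=0$ for
$1\le i\le N$, where $N\ge1$. Then each faithful complex representation of
$G$ has degree $d\ge2^{N/2}$.
\end{Cor}

\begin{proof}
Since $G$ is perfect, it has even order by \cite{FT}. Since
$H_{N+1}(G;\Z)$ is finite, the universal coefficient theorem shows that
$H^i(G;\Z_2)=0$ for $1\le i\le N+1$. So $N+2\le2\log_2(2d)$ by Theorem
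\ref{ThA}(a).
\end{proof}

\begin{Cor} \label{c:linear}
Let $G$ be a group which acts on a finite $\F_p$-vector space $V$, and let
$x\in G$ be an element of order $p$ which acts nontrivially. Then
$H^{2(p-1)j}(G;\Z_p)\ne0$ for some $1\le j\le\dim_{\F_p}C_V(x)$.
\end{Cor}

\begin{proof}
The element $x$ moves exactly $|V|-|C_V(x)|$ vectors. Apply Theorem
\ref{ThA}(b).
\end{proof}

Thus \emph{every} subgroup of $GL_k(\F_{p^r})$ of order divisible by $p$ has
nonzero $p$-adic cohomology in some positive degree at most $2(p-1)r(k-1)$.
For the general linear group itself, classes in degrees linear in $k$ were
first constructed by Lahtinen and Sprehn \cite{LS}.

We now turn to fusion systems.

\begin{proof}[\textbf{Proof of Theorem \ref{ThB}}]
The inequality is clear when $t<n$, so assume $t\ge n$. Let $\rho$ be the
regular character of $S$. Since $\rho$ vanishes on all nonidentity elements,
it lies in $R(\calf)$. By \eqref{e:extend}, there is $\xi\in\Kt(B\calf)$
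such that $\iota^*(\xi)=[\rho]$.

Choose a subgroup $C=\gen{g}\le S$ of order $p$, and set
$\theta=\rho|_C-p^n$. Then $\theta(g)=-p^n$, and so
$m=\nu(\theta(g))=(p-1)n$. Apply Proposition \ref{key}(b) with $s=t-n$,
where $X=B\calf$, $Y$ is a point, $\alpha=\iota|_{BC}$, and $\beta$ is
constant. In this case, $J=\{(p-1)j\mid1\le j\le t\}$, and so
\[ \prod_{j=1}^t\exp\bigl(H^{2(p-1)j}(B\calf;\Z_p)\bigr)\ \ge\ p^{t-n+1}. \]
This is the required inequality.

When $t=n$, it shows that $H^{2(p-1)j}(B\calf;\Z_p)$ is a nonzero finite
group for some $1\le j\le n$. If $B\calf$ were $(2(p-1)n-1)$-connected, then
by the Hurewicz and universal coefficient theorems, its $p$-adic cohomology
would be torsion free in all degrees up to $2(p-1)n$. This proves the last
statement.
\end{proof}

The inequality in Theorem \ref{ThB} is an equality for all $t$ when $\calf$
is the fusion system of the symmetric group $\Sigma_p$.

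\begin{proof}[\textbf{Proof of Theorem \ref{ThC}}]
If $x$ and $y$ are $\calf$-conjugate, then $\alpha_x\simeq\alpha_y$ by
\cite[\S\,4]{BLO2}. Assume they are not. Choose $\chi\in R(\calf)$ as in
Lemma \ref{separate}, and choose $\xi\in\Kt(B\calf)$ such that
$\iota^*(\xi)=[\chi]$. Let $g$ be the fixed generator of $C$, and define
$\theta\in I$ by setting $\theta(g^i)=\chi(x^i)-\chi(y^i)$. Then
\begin{equation} \label{e:xy}
\alpha_x^*(\xi)-\alpha_y^*(\xi)=[\theta]
\qquad\text{and}\qquad
\nu(\theta(g))\le p^{e-1}(p-1)n.
\end{equation}
By Lemma \ref{lens}, the class $[\theta]$ is nonzero on the skeleton of
dimension $2p^{e-1}(p-1)n$. So the restrictions of $\alpha_x$ and $\alpha_y$
to this skeleton are not homotopic.
\end{proof}

Note that the bound in the following corollary does not depend on the
group~$G$.

\begin{Cor} \label{c:mislin}
Let $\varphi\colon H\to G$ be a homomorphism of discrete groups, where $H$
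is finite and has Sylow $p$-subgroups of order $p^n$. Assume that
\[ \varphi^*\colon H^i(G;\Z_p)\longrightarrow H^i(H;\Z_p) \]
is an isomorphism for each $i\le2(p-1)n+1$. Then two elements of $H$ of
order dividing $p$ are conjugate in $H$ whenever their images are conjugate
in $G$. In particular, the kernel of $\varphi$ has order prime to $p$.
\end{Cor}

\begin{proof}
Assume that $x,y\in H$ have order dividing $p$ and conjugate images, but are
not conjugate in $H$. After replacing them by conjugates, we can assume that
both lie in a Sylow $p$-subgroup $S$ of $H$. Set $\calf=\calf_S(H)$, let $C$
have order $p$, and choose $\xi$ and $\theta$ as in \eqref{e:xy}. Pull $\xi$
back along the map $BH\to BH\pcom\simeq B\calf$.

The two maps $BC\to BH$ defined by $x$ and $y$ become homotopic after
composition with $B\varphi$. So by Proposition \ref{key}(a),
$H^{2j+1}(B\varphi;\Z_p)\ne0$ for some $1\le j\le(p-1)n$. This contradicts
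the assumption on $\varphi^*$. The last statement follows upon taking $y=1$.
\end{proof}


\section{Proof of Theorem \ref{ThD}}

We recall the definition of the Chow groups of $BG$ from \cite{To}. Let $W$
be a complex representation of the finite group $G$, and let $U\subseteq W$
be a $G$-invariant Zariski open subset on which $G$ acts freely. Then
$CH^j(BG)=CH^j(U/G)$ whenever $j$ is less than the codimension of
$W\smallsetminus U$. This codimension can be made arbitrarily large by a
suitable choice of $W$ and $U$.

\begin{Prop} \label{chow}
Let $\chi$ be the character of a complex representation $V$ of a finite
group $G$. Let $x\in G$ be an element of order $p$ which acts nontrivially
on $V$, and set $m=\nu(\chi(x)-\chi(1))$. Then
$CH^j(BG)\otimes\Z_{(p)}\ne0$ for some $1\le j\le m$.
\end{Prop}

\begin{proof}
Choose $U\subseteq W$ as above, with complement of codimension at least
$m+2$. Set $X=U/G$, a smooth quasiprojective variety, and set $C=\gen{x}$.
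The space $U(\C)$ is $(2m+2)$-connected. So the map $BC^{(2m)}\to BG$ lifts,
up to homotopy, to a map
\[ h\colon BC^{(2m)}\longrightarrow X(\C). \]
Let $\xi\in K_0(X)$ be the class of the algebraic vector bundle $U\times_GV$,
minus its rank. The pullback along $h$ of the underlying topological class
is the restriction of $[\theta]$, where $\theta=\chi|_C-\chi(1)$.

Let $F^j\subseteq K_0(X)$ be the subgroup generated by the classes of
coherent sheaves whose support has codimension at least $j$. Then
$\xi\in F^1$ since it has rank zero. Also, $F^j/F^{j+1}$ is a quotient of
$CH^j(X)$ \cite[Example 15.1.5]{Fu}.

Assume that $CH^j(X)\otimes\Z_{(p)}=0$ for all $1\le j\le m$. Then
$u\xi\in F^{m+1}$ for some integer $u$ prime to $p$. So there is a closed
subset $Z\subseteq X$ of codimension at least $m+1$ such that $u\xi$
restricts to zero on $X\smallsetminus Z$. Since $Z(\C)$ has real codimension
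at least $2m+2$ in the manifold $X(\C)$, the map $h$ can be deformed into
its complement. Thus $[u\theta]$ vanishes on $BC^{(2m)}$. But
$\nu(u\theta(x))=m$, and so this contradicts Lemma \ref{lens}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThD}}]
The first statement is Proposition \ref{chow}, applied to the permutation
character. For the second, let $G=\F_q\rtimes\F_q^\times$ act on $\F_q$,
where $q=p^n$. A nontrivial translation moves $p^n$ points, while
$CH^j(BG)\otimes\Z_{(p)}=0$ for $1\le j<(p-1)n$ by Proposition
\ref{affine}(c).
\end{proof}


\appendix

\section{The one-dimensional affine groups}

We give here the calculations which show that our bounds are sharp, or
nearly so. They are standard, and use the weight argument of Quillen
\cite{Q}.

\begin{Lem} \label{digits}
Let $c_0,\dots,c_{n-1}$ be nonnegative integers, not all zero, such that
$p^n-1$ divides $\sum_ic_ip^i$. Then $\sum_ic_i\ge(p-1)n$.
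\end{Lem}

\begin{proof}
If $c_i\ge p$ for some $i$, then subtract $p$ from $c_i$ and add $1$ to
$c_{i+1}$, where the indices are taken modulo $n$. This preserves the
hypotheses and decreases $\sum c_i$. So we can assume that $c_i\le p-1$ for
each $i$. Then $0<\sum c_ip^i\le p^n-1$. Hence this sum is equal to $p^n-1$,
and $c_i=p-1$ for each $i$.
\end{proof}

\begin{Prop} \label{affine}
Set $G=\F_q\rtimes\F_q^\times$, where $q=p^n$ and $n\ge1$. Then
\begin{enuma}
\item $H^i(G;\F_p)=0$ for $0<i<(2p-3)n$;
\item $H^i(G;\Z_p)=0$ for $0<i\le(2p-3)n$; and
\item $CH^j(BG)\otimes\Z_{(p)}=0$ for $0<j<(p-1)n$.
\end{enuma}
\end{Prop}

\begin{proof}
Let $V\cong\F_q$ be the subgroup of translations, and set $T=\F_q^\times$.
Since $|T|$ is prime to $p$, we have $H^*(G;\F_p)=H^*(V;\F_p)^T$. The module
$V^*\otimes_{\F_p}\F_q$ has a basis of eigenvectors for $T$, with characters
$a\mapsto a^{-p^i}$ for $0\le i\le n-1$.

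\smallskip

\noindent\textbf{(a) } If $p$ is odd, then $H^*(V;\F_q)$ is the tensor
product of an exterior algebra on eigenvectors $u_i$ of degree $1$ with a
polynomial algebra on eigenvectors $y_i$ of degree $2$. By Lemma
\ref{digits}, a nonconstant $T$-invariant monomial has at least $(p-1)n$
factors. At most $n$ of them are exterior generators, and so its degree is
at least $2(p-1)n-n$.

If $p=2$, then $H^*(V;\F_q)$ is a polynomial algebra on eigenvectors of
degree $1$. By the same lemma, a nonconstant invariant monomial has degree
at least $n=(2p-3)n$.

\smallskip

\noindent\textbf{(b) } We have $H^1(G;\Z_p)=0$ since $G$ is finite. For
$i\ge2$, $H^i(G;\Z_p)$ is a finite $p$-group, and its subgroup of elements
killed by $p$ is a quotient of $H^{i-1}(G;\F_p)$. So (b) follows from (a).

\smallskip

\noindent\textbf{(c) } For $j>0$, $CH^j(BV)$ is the $j$-th symmetric power
of $V^*$ \cite{To}. By a transfer argument, restriction embeds
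$CH^j(BG)\otimes\Z_{(p)}$ in its subgroup of $T$-invariants. By Lemma
\ref{digits}, this subgroup is zero when $j<(p-1)n$.
\end{proof}

If $n\le2p-2$, then $2(p-1)(n-1)\le(2p-3)n$. So for such $n$, point (b)
shows that $H^{2(p-1)j}(G;\Z_p)=0$ for all $1\le j<n$. Thus the ranges for
$j$ in Theorems \ref{ThA}(b) and \ref{ThB} cannot be shortened in these
cases.


\begin{thebibliography}{BLO2}

\bibitem[Ad1]{Ad1} J. F. Adams, Vector fields on spheres, Ann. of Math. 75
(1962), 603--632.

\bibitem[Ad2]{Ad2} J. F. Adams, Lectures on generalised cohomology, Lecture
Notes in Math. 99, Springer (1969), 1--138.

\bibitem[Am]{Adem} A. Adem, Recent developments in the cohomology of finite
groups, Notices Amer. Math. Soc. 44 (1997), 806--812.

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, Fusion systems
in algebra and topology, Cambridge Univ. Press (2011).

\bibitem[At]{At} M. F. Atiyah, Characters and cohomology of finite groups,
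Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem[BNP]{BNP} C. Bendel, D. Nakano, and C. Pillen, On the vanishing
ranges for the cohomology of finite groups of Lie type, Int. Math. Res.
Not. (2012), 2817--2866.

\bibitem[BGH]{BGH} D. Benson, J. Grodal, and E. Henke, Group cohomology and
control of $p$-fusion, Invent. Math. 197 (2014), 491--507.

\bibitem[BLO]{BLO2} C. Broto, R. Levi, and B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem[Ch]{Ch} A. Chermak, Fusion systems and localities, Acta Math. 211
(2013), 47--139.

\bibitem[CF]{CF} P. Conner and E. Floyd, Differentiable periodic maps,
Springer (1964).

\bibitem[Ev]{Ev} L. Evens, The cohomology ring of a finite group, Trans.
Amer. Math. Soc. 101 (1961), 224--239.

\bibitem[FT]{FT} W. Feit and J. Thompson, Solvability of groups of odd
order, Pacific J. Math. 13 (1963), 775--1029.

\bibitem[Fu]{Fu} W. Fulton, Intersection theory, second edition, Springer
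(1998).

\bibitem[GL]{GL} G. Glauberman and J. Lynd, Control of fixed points and
existence and uniqueness of centric linking systems, Invent. Math. 206
(2016), 441--484.

\bibitem[Ja]{Ja} S. Jackowski, Group homomorphisms inducing isomorphisms of
cohomology, Topology 17 (1978), 303--307.

\bibitem[LS]{LS} A. Lahtinen and D. Sprehn, Modular characteristic classes
for representations over finite fields, Adv. Math. 323 (2018), 1--37.

\bibitem[Mg]{Mg} R. J. Milgram, The cohomology of the Mathieu group
$M_{23}$, J. Group Theory 3 (2000), 7--26.

\bibitem[Mi]{Mi} G. Mislin, On group homomorphisms inducing mod-$p$
cohomology isomorphisms, Comment. Math. Helv. 65 (1990), 454--461.

\bibitem[O]{O} B. Oliver, Existence and uniqueness of linking systems:
Chermak's proof via obstruction theory, Acta Math. 211 (2013), 141--175.

\bibitem[Q]{Q} D. Quillen, On the cohomology and $K$-theory of the general
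linear groups over a finite field, Ann. of Math. 96 (1972), 552--586.

\bibitem[Ra]{Ra} K. Ragnarsson, Classifying spectra of saturated fusion
systems, Algebr. Geom. Topol. 6 (2006), 195--252.

\bibitem[Sw]{Sw} R. Swan, The nontriviality of the restriction map in the
cohomology of groups, Proc. Amer. Math. Soc. 11 (1960), 885--887.

\bibitem[Sy]{Sy} P. Symonds, On the Castelnuovo--Mumford regularity of the
cohomology ring of a group, J. Amer. Math. Soc. 23 (2010), 1159--1173.

\bibitem[To]{To} B. Totaro, The Chow ring of a classifying space, Proc.
Sympos. Pure Math. 67, Amer. Math. Soc. (1999), 249--281.

\bibitem[Ve]{Ve} B. B. Venkov, Cohomology algebras for some classifying
spaces, Dokl. Akad. Nauk SSSR 127 (1959), 943--944.

\end{thebibliography}

\end{document}
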